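# A short proof of the Hartmann–Tzeng bound for skew cyclic codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gómez-Torrecillas, Lobillo, Navarro and Neri proved a Hartmann–Tzeng bound for skew cyclic codes over arbitrary cyclic field extensions. We derive it at full strength from a single lemma with a one-paragraph proof: scale a codeword so that one coordinate is 1, and subtract a suitable Galois conjugate. The proof uses no determinant, matrix rank or dimension count, and it quotes no earlier result. The same argument works in the rank metric.

## 1. The theorem

Let $\theta$ be an automorphism of order $n$ of a field $M$, with fixed field $K$. Let $L\subseteq M$ be a $\theta$-stable subfield and put $\sigma=\theta|_L$. Consider the skew polynomial rings
$$R=L[x;\sigma]\ \subseteq\ S=M[x;\theta],\qquad xa=\theta(a)x .$$
Fix $\alpha\in M$ such that $\alpha,\theta(\alpha),\dots,\theta^{n-1}(\alpha)$ is a $K$-basis of $M$, and put $\beta=\alpha^{-1}\theta(\alpha)$. Exponents of $\theta$ are read in $\mathbb Z_n=\mathbb Z/n\mathbb Z$.

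A proper right divisor $g\in R$ of $x^n-1$ generates a left ideal of $R/R(x^n-1)$. In coordinates this ideal is the *skew cyclic code*
$$\mathcal C=\Big\{(c_0,\dots,c_{n-1})\in L^n:\ \sum_k c_kx^k\in Rg\Big\}.$$
Its *defining set* is
$$T_\beta(g)=\{j\in\mathbb Z_n:\ g\in S\,(x-\theta^j(\beta))\}.$$

**Theorem 1** ([6, Theorem 3.3]). *Let $b,\delta,r,t_1,t_2$ be integers with $r\ge0$, $\gcd(n,t_1)=1$ and $\gcd(n,t_2)<\delta$. If $T_\beta(g)$ contains*
$$T=\{\,b+it_1+\ell t_2:\ 0\le i\le\delta-2,\ 0\le \ell\le r\,\},$$
*then every nonzero word of $\mathcal C$ has Hamming weight at least $\delta+r$.*

The fields are arbitrary, so both block codes and convolutional codes are covered. We do not assume $L^\sigma=K$, so the version used in the appendix of [6] is covered as well.

## 2. Previous proofs, and what is new

For ordinary cyclic codes the bound is due to Hartmann and Tzeng [7], and the form with $\gcd(n,t_2)<\delta$ is due to Roos [14]. For skew cyclic codes over finite fields, Chaussade, Loidreau and Ulmer [4] proved a BCH bound. Martínez-Peñas [10] derived a Hartmann–Tzeng bound over finite fields from a rank-metric analogue of the van Lint–Wilson shift bound [9]. Micheli and Papikian [11] point out that his statement needs a stronger independence hypothesis. This does not affect Theorem 1, where $\alpha$ generates a normal basis.

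The proof of Theorem 1 in [6] has three layers.

1. **The Circulant Lemma** [6, Lemma 3.1] says that the square Moore matrix $(\theta^j(a_i))$ of $K$-independent elements $a_i$ is nonsingular. It is quoted from Lam and Leroy [8]. An elementary inductive proof is given in [5].
2. **A rank estimate** [6, Lemma 3.2] handles a block matrix made of conjugates of a Moore matrix. Its proof studies a chain of column spaces and applies the Circulant Lemma twice.
3. **The evaluation formula** of [8] places any codeword of small weight in the kernel of that block matrix.

Later work keeps the method of computing ranks of parity-check matrices. Alfarano, Lobillo and Neri [1] prove a Roos bound by a similar chain argument, again with two uses of the Circulant Lemma. Their bound covers the case $\gcd(n,t_2)=1$ of Theorem 1, but not the general case (see [12, §2]). Muñoz [12] extends Theorem 1 to the rank metric and to a wider class of codes by quoting [6, Lemma 3.2]. Rank computations also give the sum-rank and skew polycyclic versions in [2] and [13].

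**What is new is the proof.** Lemma 2 below replaces layers 1 and 2 together. Its proof is shorter than the proof in [5] of layer 1 alone. The passage from polynomials to parity checks is standard, and we verify it directly.

The device of normalizing a coordinate and subtracting a conjugate is Artin's, from his theorem on the degree of a field over a fixed field [3]. With the conjugation $\theta^{-1}$, it is also how [5] proves the Circulant Lemma. Gaining one unit of distance per shift is in the spirit of [7, 9, 14]. Our observation is that Artin's subtraction proves the whole theorem when applied directly to codewords. One conjugates by $\theta^{-t}$, where $t$ is the current shift, and if that fixes the word one conjugates by $\theta^{-1}$ instead. To our knowledge this proof has not appeared before.

## 3. The proof

Put $h_k=\theta^k(\alpha)$ for $0\le k<n$. For nonempty $A\subseteq\mathbb Z_n$, define the $M$-vector space
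$$C(A)=\Big\{c\in M^n:\ \sum_k c_k\,\theta^j(h_k)=0\ \text{ for all } j\in A\Big\}.$$
Let $d(A)$ be the least weight of a nonzero vector of $C(A)$, with $d(A)=\infty$ if there is none. Let $\theta$ act on vectors coordinatewise. Two facts are immediate.

**(a)** If $c\in C(A)$ and $u\in\mathbb Z$, then $\theta^u(c)\in C(A+u)$. To see this, apply $\theta^u$ to the defining equations.

**(b)** If $0\ne c\in C(A)$, then $\theta(c)\ne c$. Otherwise $c$ would be a nontrivial $K$-linear relation among the $K$-independent elements $\theta^j(h_0),\dots,\theta^j(h_{n-1})$, for any $j\in A$.

**Lemma 2.** *If the translates $A+mt$, $m\in\mathbb Z$, cover $\mathbb Z_n$, then*
$$d\big(A\cup(A+t)\big)\ \ge\ d(A)+1 .$$

*Proof.* Let $0\neq c\in C(A\cup(A+t))$, scaled so that one coordinate equals $1$. We claim that some integer $u$ satisfies
$$c\in C(A+u)\qquad\text{and}\qquad \theta^u(c)\ne c .$$
If $\theta^t(c)\ne c$, take $u=t$. If $\theta^t(c)=c$, then (a) gives $c\in C(A+mt)$ for all $m$, so $c\in C(\mathbb Z_n)$, and $u=1$ works by (b). This proves the claim. Now $c-\theta^{-u}(c)$ is nonzero, and it lies in $C(A)$ by (a). It vanishes in every position where $c$ has a $0$ or a $1$, so its weight is smaller than that of $c$. ∎

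*Proof of Theorem 1.* We have $d(\{b\})\ge2$, since no $\theta^b(h_k)$ is zero. As $t_1$ generates $\mathbb Z_n$, Lemma 2 with $t=t_1$ applies to every nonempty set. Applying it $\delta-2$ times, starting from $\{b\}$, gives
$$d(B)\ge\delta,\qquad\text{where } B=\{b+it_1:\ 0\le i\le \delta-2\}.$$
Let $e=\gcd(n,t_2)$. Since $e\le\delta-1$ and $t_1$ is invertible modulo $e$, the set $B$ meets every residue class modulo $e$. These classes are the cosets of the subgroup of $\mathbb Z_n$ generated by $t_2$. Hence Lemma 2 with $t=t_2$ applies to every set containing $B$. Applying it $r$ times, starting from $B$, gives
$$d(T)\ge\delta+r.$$

It remains to check that $\mathcal C\subseteq C(T)$. The field $M$ is a left $S$-module, with $x$ acting as $\theta$ and constants acting by multiplication. Since $\theta(\alpha)=\beta\alpha$, the polynomial $x-\theta^j(\beta)$ annihilates $\theta^j(\alpha)$. For $c\in\mathcal C$ and $j\in T$, the polynomial $\sum_k c_kx^k$ is a left multiple of $g$, hence of $x-\theta^j(\beta)$. So it also annihilates $\theta^j(\alpha)$, which says that $\sum_k c_k\theta^j(h_k)=0$. ∎

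The second case in Lemma 2 never actually occurs, because no nonzero vector satisfies all $n$ equations. Excluding it in advance would require the independence of automorphisms or a Moore determinant. Taking $u=1$ avoids both.

## 4. The same argument in the rank metric

This section is not needed for Theorem 1.

The only property of the $h_k$ used in (a), (b) and Lemma 2 is their independence over $K$. So let $h_0,\dots,h_{N-1}\in M$ be any $K$-independent elements, and define $C(A)\subseteq M^N$ by the same equations. The *rank weight* of $c\in M^N$ is the dimension of the $K$-span of its coordinates. It is at most the Hamming weight, and it does not change when $c$ is multiplied by a nonzero element of $M$.

**Theorem 3.** *Let $b,s_1,\dots,s_m$ be integers. Put $A_0=\{b\}\subseteq\mathbb Z_n$ and $A_i=A_{i-1}\cup(A_{i-1}+s_i)$. Suppose that $A_{i-1}$ meets every residue class modulo $\gcd(n,s_i)$, for $1\le i\le m$. Then every nonzero vector of $C(A_m)$ has rank weight at least $m+2$.*

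*Proof.* A vector of rank weight $1$ is a scalar multiple of a nonzero vector of $K^N$. By (b), the space $C(A_0)$ contains no such vector. This settles $m=0$.

By induction, it suffices to prove Lemma 2 for the rank weight. Only the last sentence of its proof changes. Let $V$ be the $K$-span of the coordinates of $c$. The $K$-linear map $v\mapsto v-\theta^{-u}(v)$ sends $V$ onto the $K$-span of the coordinates of $c-\theta^{-u}(c)$, and it kills $1\in V$. So $c-\theta^{-u}(c)$ has smaller rank weight than $c$. ∎

Taking $\delta-2$ shifts equal to $t_1$, followed by $r$ shifts equal to $t_2$, recovers the rank-metric Hartmann–Tzeng bound of [12, §2].

The Circulant Lemma also follows. Taking $b=0$ and $N-1$ shifts equal to $1$, a nonzero vector of $C(\{0,\dots,N-1\})\subseteq M^N$ would have weight at least $N+1$. So this space is zero, and the matrix $(\theta^j(h_k))_{0\le j,k<N}$ is nonsingular.
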